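\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\chap}[1]{\par\bigskip\bigskip\refstepcounter{part}%
  \noindent{\Large\bfseries\thepart\quad #1}\par\nobreak\medskip}
\newcommand{\sub}[1]{\par\medskip\noindent\refstepcounter{equation}%
  (\theequation)\ \textit{#1}\hspace{.5em}\ignorespaces}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{Step #1.}\ }

\newcommand{\cliff}{\mathrm{Cliff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bH}{\mathbf{H}}
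\newcommand{\bK}{\mathbf{K}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fra}{\mathfrak{a}}\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frt}{\mathfrak{t}}\newcommand{\frv}{\mathfrak{v}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\CC}{\mathbb{C}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{\textbf{Loop groups, twisted $K$-theory and dominant weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Freed--Hopkins--Teleman theorem, for
every compact Lie group and every regular twisting. The Dirac family is inverted
by restricting $K$-classes to finitely many Weyl chambers and keeping one weight
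space over each. This operation is bijective over each conjugacy class, by the
theorem of the highest weight, and therefore bijective. Twisted loop groups,
gradings and the fusion action of $R(G)$ are included.
\end{abstract}

\section*{\Large Introduction}
In \cite{fht3}, Freed, Hopkins and Teleman proved that a family of Dirac operators
identifies the admissible representations of the loop group of any compact Lie
group $G$ with the twisted equivariant $K$-theory of $G$. When $G$ is connected
and $\pi_1G$ is torsion-free, centralisers are connected, their representations
are detected on a maximal torus, and the $K$-groups can be computed directly
\cite{fht1,fht2}; see \cite{kit,mein1} for other treatments of the simply
connected case. Disconnected centralisers defeat this method. The general proof
passes instead through the normaliser of the torus. It uses a Mackey decomposition
in $K$-theory and a push-forward along the Weyl map, splits off a summand by Dirac
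induction, identifies that summand, and matches its twisting with one arising
from representations. Here, we give a proof in the same generality which needs
none of these steps.

A representation of a compact group, connected or not, is determined by its
dominant weight spaces, provided we remember the action of the normaliser of the
Weyl chamber. Unlike the space of highest weight vectors, a weight space varies
continuously when the stabiliser jumps. This leads to a map from twisted $K_G(G)$
to the $K$-theory of a finite union of Weyl chambers. Over each conjugacy class
the map is unitriangular, so it is an isomorphism. A chamber with walls has no
$K$-theory. A chamber without walls is a vector space, and there the Dirac family
is visibly a Thom class.

The closest earlier argument is that of \cite[\S4]{fht1}, which describes the
sheaf of representation groups of connected centralisers by Weyl orbits of
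weights. The new points here are the use of chamber normalisers, which covers all
centralisers, and the realisation of the comparison by a map of $K$-theories,
which leaves no spectral sequence to analyse. The use of triangularity was
suggested by Higson's work on the Mackey analogy \cite{hig}. Loizides \cite{loi}
constructed an inverse map by index theory for simple, simply connected groups.
Freed and Teleman \cite{ft} outline a localisation to regular classes by matrix
factorisations, for connected groups. The framework of \S\ref{tech} and the
classification in \S\ref{lowest} follow \cite{fht3}, and the computation of the
Dirac Laplacian from commutation relations is the usual one \cite{kt,land,fht2}.
From \cite{fht3} we take the definitions, but none of the results. We do not
revisit its complements on loop rotation and the Peter--Weyl theorem.

Chapter I contains the statements, the definitions and the classical results that
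we quote. Chapter II illustrates the method in rank one. Chapter III computes the
twisted $K$-theory, and Chapter IV evaluates the Dirac family on the answer.
Chapter V treats the action of $R(G)$.

\section*{Index of Notation}
\begin{tabular}{ll}
$G_1$, $\Gamma_1$, $H_1$ & Identity components\\
$\Gamma$, $\frl$ & Loops with constant central velocity; their Lie algebra (\S\ref{regular})\\
$\cA$; $\Gamma_a$, $\frl_a$ & Connections; stabiliser of $a$ and its Lie algebra (\S\ref{splittings})\\
$s_a$, $J_a$, $D_a$ & Splitting, its action, and Dirac operator at $a$ (\S\ref{splittings}, \S\ref{dirac})\\
$T$; $E\supset\Lambda$ & Maximal torus of $G^f$; $\frt$-valued connections, integral ones (\S\ref{weights})\\
$\fra$, $\frn$ & Open alcove in $E$; sum of the positive root spaces (\S\ref{weights})\\
$\Omega\subset N$ & Stabilisers of $\fra$ and of $E$ in $\Gamma$ (\S\ref{alcove})\\
$C_c$, $Q_c$, $\pi_c$ & Chamber of $\Gamma_c$, its normaliser, $Q_c/T$ (\S\ref{inverse})
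\end{tabular}

\chap{Statements}
$K$-theory has compact supports and is $\ZZ/2$-graded. Modules are unitary and
$\ZZ/2$-graded; intertwiners may be even or odd; commutators and equivariance
follow the sign rule. For a semi-simple category of modules, $R^0$ is the
Grothendieck group modulo the modules which have an odd self-intertwiner of square
$1$. The group $R^1$ is $R^0$ of the category with one more Clifford generator
adjoined. All our functors carry such a generator along, so we omit it and treat
both degrees at once.

\section{Main theorems}
\sub{Simply connected case.}
For simple, simply connected $G$, the theorem identifies the group of positive
energy representations of $LG$ at level $k\ge0$ with $K_G^{[k+h^\vee]+\dim G}(G)$.
The shifts in twisting and degree come from the spinors on $L\frg$. They disappear
if the spinors are made part of the representation, and the general statement
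takes that form.

\sub{General groups.}
Let $G$ be a compact Lie group and $f\in G$. Write $L_fG$ for the group of smooth
maps $\gamma:\RR\to G$ with $\gamma(t+2\pi)=f\gamma(t)f^{-1}$, and $[fG_1]$ for the
union of the components conjugate to $fG_1$. Holonomy identifies the stack of
connections modulo $L_fG$ with $[fG_1]/G$. A graded central extension $\tau$ of
$L_fG$ by the circle is therefore a twisting for $K_G([fG_1])$. An invariant inner
product on $\frg$ gives an $L^2$ product $b$ on $L_f\frg$, and a Clifford algebra
with self-adjoint generators satisfying $\psi(\xi)^2=b(\xi,\xi)$. Denote by
$R^{\tau+*}(L_fG_s)$ the group of admissible $\tau$-modules of
$L_fG\ltimes\cliff(L_f\frg)$.

\begin{maintheorem}[Freed--Hopkins--Teleman]\label{main}
If $\tau$ is regular, the Dirac family defines an isomorphism of graded
$R(G)$-modules
\[
\Phi:R^{\tau+*}(L_fG_s)\longrightarrow K^{\tau+*}_G([fG_1]),
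\]
where $R(G)$ acts on representations by fusion.
\end{maintheorem}

\sub{Spinors.}\label{spinors}
Let $\bS$ be an irreducible lowest-weight Clifford module, and $\sigma$ the graded
extension of $L_fG$ which acts on it. An admissible module factors uniquely as
$\bH=\bR\otimes\bS$, with $\bR$ an admissible $(\tau-\sigma)$-representation of the
loop group. (When $d=\dim G^f$ is odd, both factors carry an extra Clifford
generator, over which the product is taken; we suppress this too.) Theorem
\ref{main} thus also gives $R^{\tau-\sigma-d}(L_fG)\cong K^\tau_G([fG_1])$, and
contains Theorems 2 and 3 of \cite{fht3}.

\sub{The inverse map.}\label{inverse}
As recalled in \S\ref{splittings}, a connection $c$ determines a splitting $s_c$ of
the extension of Lie algebras, invariant under the compact stabiliser $\Gamma_c$.
Call $c$ \emph{integral} if $s_c$ exponentiates over a maximal torus of $\Gamma_c$.
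Call it \emph{regular} if the Lie algebra of $\Gamma_c$ is abelian, and
\emph{singular} otherwise. There are finitely many integral orbits, and they have
representatives $c$ whose stabilisers share a maximal torus $T$ (\S\ref{alcove}).

For each representative, choose a closed Weyl chamber $C_c\subset\frt$ of
$\Gamma_c$, and let $Q_c\subset\Gamma_c$ be the subgroup preserving $T$ and $C_c$.
The finite group $\pi_c=Q_c/T$ has the graded central extension
$\tau_c=Q_c^\tau/\exp s_c(\frt)$. Given an equivariant Fredholm family, restrict it
to the connections $c+C_c$ and keep the subspace killed by $s_c(\frt)$.

\begin{maintheorem}\label{top}
This operation defines an isomorphism
\[
\Psi:K_G^{\tau+*}([fG_1])\longrightarrow\bigoplus\nolimits_cK^{\tau_c+*}_{\pi_c}(C_c).
\]
The summands with singular $c$ are zero.
\end{maintheorem}

\noindent For regular $c$, we have $C_c=\frt$ and $Q_c=\Gamma_c$.

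\begin{maintheorem}\label{rep}
Let $c$ range over the regular representatives. The functor
$\bH\mapsto(\ker D_c)_c$ is an equivalence from admissible modules to the product
of the categories of finite-dimensional $\tau_c$-modules of
$\pi_c\ltimes\cliff(\frt)$. The $c$-component of $\Psi\Phi(\bH)$ is the Thom class
of $\ker D_c$.
\end{maintheorem}

\noindent By the Thom isomorphism (\S\ref{ktheory}), these two results show that
$\Phi$ is bijective. Its $R(G)$-linearity is Proposition \ref{linear}.

\section{Technical definitions}\label{tech}
\sub{Regularity.}\label{regular}
Split $\frg$ into its centre $\frz$ and derived algebra $\frg'$. Moving $f$ within
its component changes nothing up to isomorphism, so we let it act on $\frg'$ by a
diagram automorphism. Fix a maximal torus $T$ of $G^f$. Let $\frv$ be the orthogonal
complement of the constants in $L_f\frz$, and $\Gamma$ the group of loops whose
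velocity has constant $\frz$-component. Then $L_fG=\Gamma\ltimes\exp\frv$. The
extension $\tau$ is \emph{regular} if
\begin{enumerate}\itemsep0ex
\item[(i)] it is the sum of an extension of $\Gamma$ and an invariant Heisenberg
extension of $\exp\frv$, with cocycle $b(S\xi,\eta)$ for a skew-adjoint, injective
Fredholm operator $S$, possibly unbounded;
\item[(ii)] commutators between $T$ and its closed geodesics define a non-singular
bilinear form on $\frt$.
\end{enumerate}
The form need be neither symmetric nor definite. The operator $S$ extends to
$L_f\frg$ (by $S_0$ below), and the spectrum of $\mi S$ polarises the loop algebra.
A module is \emph{admissible} if it is a Hilbert sum, with finite multiplicities,
of irreducible lowest-weight modules of the Lie and Clifford algebras for this
polarisation. A prime marks the algebraic sum of the uncompleted modules.

\sub{Removing the oscillators.}
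Let $\frv_+\subset\frv_\CC$ be the positive spectral subspace and $\bF$ the
completion of $\mathrm{Sym}\,\frv_+\otimes\bigwedge\frv_+$. An admissible module
is $\bH\otimes\bF$, where the space $\bH$ of vacuum vectors is an admissible module
of $\Gamma\ltimes\cliff(\frl)$, with $\frl=\mathrm{Lie}\,\Gamma=\frz^f\oplus L_f\frg'$.
A unique element of $\exp\frv$ makes the central part of a given connection
constant. Over such connections, the Dirac operator is the sum of the one on $\bH$
and an anti-commuting one on $\bF$. The square of the latter is $-2$ times the second
quantisation of $|S|$, so it kills the vacuum and is invertible on its complement.
Hence neither side of Theorem \ref{main}, nor the map, changes if we replace
$L_fG$ by $\Gamma$ and use only the space $\cA$ of connections
$\nabla_a=d/dt+a$ with $a\in\frl$. We do so from now on.

\sub{Connections and splittings.}\label{splittings}
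The Dirac family is parametrised by linear splittings of $\frl^\tau\to\frl$, and is
moved to $\cA$ by an equivariant affine map $a\mapsto s_a$, which we recall. The
algebra $L_f\frg'$ is a sum of possibly twisted loop algebras of simple Lie
algebras. It is perfect, and its cocycle is cohomologous to
$b(\kappa\nabla_a\xi,\eta)$, where $\kappa$ is a scalar on each summand
\cite{kac,ps}. On $L_f\frg'$, we let $s_a$ be the unique splitting with this cocycle.

The inverse image of $\frz^f$ is central in $\frl^\tau$. The group $\pi_0\Gamma$ acts
on the splittings over $\frz^f$, and on the central parts of connections. The closed
geodesics in $\exp\frz^f$ give a normal subgroup of finite index which translates
both affine spaces, the second one by a full lattice. Affine maps from the second
to the first which intertwine these translations therefore exist. Averaging over
the finite quotient gives an equivariant one, and any such choice will do.

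The linear part of $a\mapsto s_a$ commutes with $\Ad\,\Gamma$; we write it as
$-\kappa$ on all of $\frl$. On $\frt$ it gives the form in (ii), so it is invertible.
We use it to rescale the translations of $\cA$: from now on, $a+\zeta$ is defined by
the first relation below. Here $J_a(\xi)$ denotes the action of $s_a(\xi)$ in a
$\tau$-module, and $S_a=\kappa\nabla_a$:
\begin{equation}\label{J}
\begin{gathered}
J_{a+\zeta}(\xi)=J_a(\xi)+\mi\,b(\zeta,\xi),\qquad S_{a+\zeta}=S_a-\ad\,\zeta,\\
[J_a(\xi),J_a(\eta)]=J_a([\xi,\eta])+\mi\,b(S_a\xi,\eta).
\end{gathered}
\end{equation}
We have $\gamma(a+\zeta)=\gamma a+\Ad_\gamma\zeta$. The stabiliser $\Gamma_a$ is the
centraliser of the holonomy, and its Lie algebra is $\frl_a=\ker S_a$.

\sub{Weights and roots.}\label{weights}
Let $E\subset\cA$ be the affine space of constant $\frt$-valued connections; it is
fixed by $T$. Each character of $T^\tau$ which is standard on the central circle
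kills $s_c(\frt)$ for a unique $c\in E$. These points form an affine lattice
$\Lambda$, and we use them to label weight spaces. On the weight space $W^c$ of a
module $W$,
\begin{equation}\label{wt}
J_a(\xi)=\mi\,b(a-c,\xi)\qquad(a\in E,\ \xi\in\frt).
\end{equation}
The operators $\mi S_a$, $a\in E$, commute. Their joint eigenvalues on $\frl_\CC$
are $0$, on $\frt_\CC$, and the \emph{roots} $\alpha$, which are affine functions on
$E$. The singular points of $E$ form the hyperplanes $\alpha=0$, and the components
of the complement are the \emph{alcoves}. Fix an alcove $\fra$ with $0$ in its
closure; it is the product of $\frz^f$ and some open simplices. The root spaces with
$\alpha>0$ on $\fra$ span an algebra $\frn$, which refines the polarisation. On $\frn$
and $\bar\frn$, $J_a$ is independent of $a\in E$, and we write $J$.

\sub{The Dirac family.}\label{dirac}
The Dirac--Ramond operator $D_a$ on $\bH$ is a normal-ordered series, with terms
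$J_a\psi$ and $\psi\psi\psi$; see \cite{kt,land,mein2} and \cite[\S3]{fht2}. We need
only its defining properties. It is odd and formally skew-adjoint, commutes with
all intertwiners of the Lie and Clifford actions, depends equivariantly on
$a$,\footnote{On an irreducible module $\bR\otimes\bS$ of the two algebras, $\bR$ has
pure parity, so no non-zero odd operator commutes with both the $\psi$ and the
intertwiners. Thus the middle relation in \eqref{D} determines $D_a$, which gives
equivariance under all components of $\Gamma$.} and satisfies
\begin{equation}\label{D}
D_{a+\zeta}=D_a+\mi\psi(\zeta),\qquad[D_a,\psi(\xi)]=2J_a(\xi),\qquad
[D_a,J_a(\xi)]=-\mi\psi(S_a\xi).
\end{equation}
The class of this family is $\Phi(\bH)$. Its Fredholm property is checked in
Lemma \ref{kernel}.

\section{Classical results}
\sub{Conjugacy.}\label{alcove}
The torus $T$ is maximal in $\Gamma_a$ for all $a\in E$. Every $\Gamma_1$-orbit in $\cA$
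meets $\bar\fra$ exactly once, and $\Gamma_a\cap\Gamma_1=T$ for $a\in\fra$. Under
holonomy, this is the classification of twisted conjugacy classes in a simply
connected group; see \cite[\S2.2]{mein3}.

We note some consequences. The integral points of $E$ are those of $\Lambda$. Since
the central geodesics translate $\frz^f$ by a lattice, some compact set
$F\subset E$ meets every $\Gamma$-orbit; so there are finitely many integral orbits.
We take their representatives in $\bar\fra$. Let $N$ and $\Omega$ be the stabilisers
of the sets $E$ and $\fra$. An element taking a regular point of $E$ into $E$
preserves $\frt$, and so lies in $N$. Hence $N$ is transitive on alcoves,
$\Gamma=\Omega\Gamma_1$, $\Omega\cap\Gamma_1=T$, and the regular integral orbits are the
$\Omega$-orbits in $\Lambda\cap\fra$, with stabilisers $\Gamma_c\subset\Omega$.

\sub{Affine algebras.}\label{affine}
Integrable lowest-weight modules of an affine algebra are completely reducible.
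The irreducibles are classified by their lowest weights, which can take any
non-positive integer values on the simple co-roots. They are unitarisable, and
their completions carry an action of the extended, simply connected loop group
\cite{kac,ps,neeb}. The spin module is $\bS'=\bigwedge\frn\otimes\bS_0$, where the
lowest-weight space $\bS_0$ is an irreducible $\cliff(\frt)$-module, of weight $-\rho$,
with value $-1$ on each simple co-root \cite{kp,mein2}.

In Chapter V only, we also use the theorem of Garland and Lepowsky \cite{gl}: the
$\frn$-homology of the irreducible module of lowest weight $-\lambda$ has weights
$\rho-w(\lambda+\rho)$, occurring once for each $w$ in the affine Weyl group.

\sub{$K$-theory.}\label{ktheory}
Choose a $\tau$-equivariant graded Hilbert bundle $\cU$ over $\cA$ which is locally
universal: the fibre $\cU_a$ contains each $\tau$-representation of $\Gamma_a$
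infinitely often. The twisted $K$-theory is that of the graded $C^*$-algebra $B$ of
continuous invariant sections of the bundle $\cK(\cU)$ of compact operators
\cite{fht1,txl}. The same holds for other proper actions, using sections which vanish
at infinity in the orbit space. These algebras are separable and nuclear, and on
such algebras $K$-theory is homotopy invariant, has six-term exact sequences and
commutes with inductive limits \cite{black}.

Finally, let a finite group $\pi$, with graded central extension $\upsilon$, act
orthogonally on $\frt$. The \emph{Thom class} of a module of $\pi\ltimes\cliff(\frt)$ is
the family $\mi\psi(\zeta)$, $\zeta\in\frt$. It defines an isomorphism
$R^{\upsilon+*}(\pi\ltimes\cliff(\frt))\cong K_\pi^{\upsilon+*}(\frt)$
\cite[\S5]{kas}, \cite[\S3]{fht1}.

\chap{Two examples}
\section{Groups of rank one}
\sub{The group $\mathrm{SU}(2)$.}
At twisting $n>0$, we may take $E=\RR$, $\Lambda=\ZZ$ and $\fra=(0,n)$. The chambers are
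half-lines for $c=0,n$ and lines for $c=1,\dots,n-1$, so Theorem \ref{top} gives
$\ZZ^{n-1}$, in odd degree. The identity of the group corresponds to $2n\ZZ\subset E$.
The points $c+\lambda$ of the chambers which lie over it realise each value
$|\lambda|=0,1,2,\dots$ exactly once. There, $\Psi$ sends the irreducible
representation of highest weight $m$ to $[m]+[m-2]+\cdots$, and these sums form a
basis.

\sub{The group $\mathrm{SO}(3)$.}
The second component of the loop group reflects the alcove in its midpoint $c$,
whose stabiliser is $\mathrm{O}(2)$. The torus cannot tell the trivial representation
of $\mathrm{O}(2)$ from the determinant, but $Q_c=\mathrm{O}(2)$ can. If $c$ is
integral, it contributes the $K$-theory of a line with the sign action of $\ZZ/2$.
This is $\ZZ$ in even degree if $\tau$ is ungraded, and $\ZZ^2$ in odd degree
otherwise.

\chap{Twisted $K$-theory by dominant weights}
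\section{Three lemmas}
\sub{Quasi-tori.}\label{quasi}
Let $H$ be a compact Lie group with maximal torus $T$ and closed chamber
$C\subset\frt$. The subgroup $Q$ preserving $T$ and $C$ is called a
\emph{quasi-torus}. As $H_1$ is transitive on the pairs $(T,C)$, with stabiliser $T$,
all quasi-tori are conjugate, $H=QH_1$ and $Q\cap H_1=T$. Each adjoint orbit of $H_1$
meets $C$ once, so each adjoint orbit of $H$ meets $C$ in a single $Q$-orbit.

For $\lambda\in C$, the stabiliser $Q_\lambda$ is a quasi-torus of $H_\lambda$. Indeed,
the positive roots of $H$ are those positive on $\lambda$, together with the positive
roots of $H_\lambda$. An element of $H_\lambda$ normalising $T$ thus preserves one
positive system exactly when it preserves the other.

The first lemma is formal, and will serve for loop groups as well.

\begin{lemma}\label{extend}
Let $H=QH_1$ be any group, with $H_1$ normal and $Q\cap H_1=T$. Suppose that passing
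to a subspace $M(V)\subset V$, defined by $Q$-invariant conditions, is an equivalence
between $Q$-stable categories of $H_1$-modules and of $T$-modules. Then it is an
equivalence between their extensions to $H$ and to $Q$.
\end{lemma}
\begin{proof}
To extend an $H_1$-module $V$ to $H$ is to give isomorphisms $u_q$ from $V$ to its twist
$q^*V$, for $q\in Q$, which are multiplicative in $q$ and agree with the given action
for $q\in T$. Extensions from $T$ to $Q$ have the same description. Since
$M(q^*V)=q^*M(V)$, the equivalence matches these data, as well as the morphisms
compatible with them.
\end{proof}

\noindent The lemma applies to graded central extensions, with $u_q$ of the parity of
$q$, and to modules with a compatible Clifford action. For compact groups, it gives
the known form of the highest weight theorem \cite[\S4.13]{dk}.

Now let $\tau$ be a graded central extension of the compact group $H$. An invariant
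splitting of its Lie algebra and an invariant inner product place the $\tau$-weights
in $\frt$. Let $R_+^{\tau+*}(Q)$ be the group of $\tau$-modules of $Q$ with weights in $C$.
It is the sum, over the weights $\lambda\in C/Q$, of the groups of $Q_\lambda$-modules of
weight $\lambda$.

\begin{lemma}\label{dominant}
Sending $V$ to the sum $V_+$ of its dominant weight spaces is an isomorphism
$R^{\tau+*}(H)\to R_+^{\tau+*}(Q)$.
\end{lemma}
\begin{proof}
By the highest weight theorem for $H_1^\tau$ and Lemma \ref{extend}, the space $M(V)$ of
highest weight vectors defines an equivalence of categories, and so an isomorphism
between these groups. If $V$ is irreducible, its highest weights form one $Q$-orbit
and have a common length $r$. Every other dominant weight vector has a shorter weight:
$V_+$ is the sum of $M(V)$ and a $Q$-module with weights of length less than $r$. The two
maps therefore differ by an endomorphism which is unitriangular for the filtration by
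length. It is invertible, as only finitely many weights lie in a ball.
\end{proof}

The last lemma is standard; compare \cite{dad}.

\begin{lemma}\label{fibrewise}
Let $X\subset\RR^n$ be compact. A morphism of separable, nuclear, graded $C(X)$-algebras
which induces isomorphisms on the $K$-theory of all fibres induces an isomorphism on
$K$-theory.
\end{lemma}
\begin{proof}
Let $A$ be the mapping cone, and $A_Y=A/C_0(X\setminus Y)A$ for closed $Y\subset\RR^n$.
By hypothesis, $K_*(A_Y)=0$ when $Y$ is a point. We prove the same for all boxes $Y$, by
induction on their dimension. Bisect a longest side of $Y$. The halves meet in a box of
lower dimension, so by Mayer--Vietoris a non-zero class on $Y$ stays non-zero on one of
them. Repeating this, we find nested boxes $Y_k$, shrinking to a point $y$, on all of
which the class is non-zero. This is impossible, since
$\varinjlim K_*(A_{Y_k})=K_*(A_y)=0$.
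\end{proof}

\section{Restriction to the chambers}
\begin{proof}[Proof of Theorem \ref{top}]
We realise $\Psi$ by a homomorphism, and compute it on the fibres over the orbit space.

\step{1} Over $E$, the bundle $\cU$ splits into weight bundles $\cU^c$. Let $B_c$ be the
algebra of $Q_c$-invariant sections of $\cK(\cU^c)$ over $c+C_c$ which vanish at
infinity. There, $\cU^c$ is a locally universal $\tau_c$-bundle for $\pi_c$, so
$K_*(B_c)=K^{\tau_c+*}_{\pi_c}(C_c)$. A section $\beta\in B$ commutes with $T^\tau$ over $E$,
and restriction defines a homomorphism
\[
\Psi:B\longrightarrow\bigoplus\nolimits_cB_c,\qquad
\Psi(\beta)_c(\lambda)=\beta(c+\lambda)\big|_{\cU^c}.
\]
On Fredholm families, it induces the operation of \S\ref{inverse}.

We must check the vanishing at infinity. Given $\epsilon>0$, the compact operators
$\beta(a)$, with $a$ in the compact set $F$ of \S\ref{alcove}, have norm less than $\epsilon$
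on all but finitely many weight bundles. So there is an $r$ such that
$\|\beta(a)|_{\cU^e}\|<\epsilon$ whenever $a\in F$, $e\in\Lambda$ and $|a-e|>r$. By conjugacy
of maximal tori in the stabiliser, any $a\in E$ can be moved into $F$ by an element of
$N$. As $N$ acts isometrically on $E$, the estimate holds for all $a\in E$.

\step{2} The orbit space $X$ of $\cA$ is that of the compact $G$-manifold $[fG_1]$, and
embeds in some $\RR^n$ by invariant functions. The map $\Psi$ is $C(X)$-linear. Fix
$a\in E$. The fibre of $B$ over its orbit is $\cK(\cU_a)^{\Gamma_a}$, with $K$-theory
$R^{\tau+*}(\Gamma_a)$. The fibre of $B_c$ has one summand for each $Q_c$-orbit in the
discrete set of $\lambda\in C_c$ such that $c+\lambda$ is conjugate to $a$. The $K$-theory of
that summand is the group of $(Q_c)_\lambda$-modules of weight $c$.

To identify the map on fibres, consider the \emph{pairs} $(a',c')$ of connections for
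which $a'$ is conjugate to $a$, $c'$ is integral, and $\lambda:=a'-c'$ lies in $\frl_{c'}$.
By \eqref{J}, $S_{a'}\lambda=S_{c'}\lambda$, so the last condition is equivalent to
$\lambda\in\frl_{a'}$. The stabiliser $\Gamma_{a'}\cap\Gamma_{c'}$ of the pair is the centraliser
of $\lambda$ in either group. Choose a quasi-torus $Q'$ of it, with Lie algebra $\frt'$. The
pair then defines a functor from $\Gamma_{a'}$-modules to $Q'$-modules, namely the subspace
killed by $s_{c'}(\frt')$. As quasi-tori are conjugate, this functor depends, up to
isomorphism, only on the $\Gamma$-orbit of the pair. Using \S\ref{quasi}, we list the orbits
in two ways.
\begin{enumerate}\itemsep0ex
\item[(i)] Move $c'$ to its representative $c$, and then $\lambda$ into $C_c$. The orbits
correspond to the summands just described. We may take $Q'=(Q_c)_\lambda$, and the functors
are the components of $\Psi$.
\item[(ii)] Move $a'$ to $a$, and then $\lambda$ into a chamber $C\subset\frt$ of $\Gamma_a$, with
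quasi-torus $Q$. By \eqref{wt}, $c'=a-\lambda$ is integral exactly when $\lambda$ is a
$\tau$-weight of $\Gamma_a$ in the splitting $s_a$. The orbits correspond to the weights in
$C/Q$. We may take $Q'=Q_\lambda$, and the functors are the components of $V\mapsto V_+$.
\end{enumerate}
Thus, on the fibre, $\Psi$ induces the isomorphism of Lemma \ref{dominant} for $H=\Gamma_a$.
By Lemma \ref{fibrewise}, it is an isomorphism on $K$-theory.

\step{3} Let $c$ be singular. The group $\pi_c$ permutes the simple roots of $\Gamma_c$, and so
fixes the vector $v\in\frt\cap[\frl_c,\frl_c]$ on which they all equal $1$. The map
$(\lambda,t)\mapsto\lambda+tv$ is an equivariant homeomorphism from
$\partial C_c\times[0,\infty)$ to $C_c$. A product with a closed half-line has no compactly
supported $K$-theory.
\end{proof}

\chap{The Dirac family}
\section{Lowest weights}\label{lowest}
Let $M(\bH)\subset\bH'$ be the subspace killed by $J(\bar\frn)$ and $\psi(\bar\frn)$.

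\begin{proposition}\label{classify}
The functor $M$ is an equivalence from admissible modules of $\Gamma_1\ltimes\cliff(\frl)$ to
those $\tau$-modules of $T\ltimes\cliff(\frt)$ which are sums of finite-dimensional weight
spaces with weights in $\fra$. The same holds with $\Gamma$ and $\Omega$ in place of $\Gamma_1$
and $T$.
\end{proposition}
\begin{proof}
In the factorisation of \S\ref{spinors}, $M(\bH)$ is the lowest-weight space of $\bR$
tensored with $\bS_0$. By \S\ref{affine}, the first claim holds for the simply connected cover
of $\Gamma_1$, with the weights which take negative integer values on all simple co-roots. The
kernel of the covering is central and lies over $T$, so a module descends exactly when its
lowest weights belong to $\Lambda$. If $e$ is a vector for the simple root $\alpha$, the co-root
acts as a positive multiple of $[J(e),J(e)^*]=-[J(e),J(\bar e)]$. By \eqref{J}, this is
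$-\alpha(c)|e|^2$ on the weight space $c$. The weights in question are therefore the points of
$\Lambda\cap\fra$. The second claim follows from Lemma \ref{extend}, since $\Omega$ preserves
$\bar\frn$.
\end{proof}

\section{Kernels and Thom classes}
Put $\Delta_a=-\frac12D_a^2$. On the weight space $\bH^c$, the operator $D_c$ anti-commutes with
$\psi(\frt)$, because $J_c(\frt)$ vanishes there. Hence, for $a\in E$,
\begin{equation}\label{square}
D_a=D_c+\mi\psi(a-c),\qquad\Delta_a=\Delta_c+\tfrac12|a-c|^2\qquad\text{on }\bH^c.
\end{equation}

\begin{lemma}\label{kernel}
The $D_a$ are essentially skew-adjoint, with compact resolvent. For $a\in\bar\fra$, the kernel
of $D_a$ is $M(\bH)^a$ if $a\in\Lambda\cap\fra$, and is zero otherwise.
\end{lemma}
\begin{proof}
By \eqref{D}, $D_c$ preserves $M(\bH)^c$, and acts there by an odd intertwiner $z$ of
$T\ltimes\cliff(\frt)$. Extend $z$ by zero on the other weight spaces of $M(\bH)$. By Proposition
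\ref{classify}, it comes from an odd intertwiner of $\Gamma_1\ltimes\cliff(\frl)$ on $\bH$. That
intertwiner anti-commutes with $D_c$, so $z^2=0$. As $z$ is skew-adjoint, $z=0$.

Let $X$ stand for $J$ or $\psi$. Applying \eqref{D} twice gives $[\Delta_a,X(e)]=\alpha(a)X(e)$,
for $a\in E$ and a vector $e$ of root $\alpha$. The module $\bH'$ is spanned by the spaces
$X_1(e_1)\cdots X_k(e_k)M(\bH)^c$, with $c\in\Lambda\cap\fra$ and positive roots $\alpha_j$. On such
a space, \eqref{square} shows that
\[
\Delta_a=\tfrac12|a-c|^2+\alpha_1(a)+\dots+\alpha_k(a).
\]
For $a\in\fra$, these eigenvalues have finite multiplicity and tend to infinity. This proves the
first claim for such $a$, and all other $D_a$ are bounded perturbations. For $a\in\bar\fra$, every
term is non-negative. The sum vanishes only if $a=c$; but then $a\in\fra$, which forces $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
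An $\Omega$-module with weights in $\fra$ is the same as a collection of $\Gamma_c$-modules of
weight $c$, one for each regular representative (\S\ref{alcove}). A $\Gamma_c$-module of weight $c$
is a $\tau_c$-module of $\pi_c$. Proposition \ref{classify} and Lemma \ref{kernel} now give the
equivalence.

The $c$-component of $\Psi\Phi(\bH)$ is the family $D_c+\mi\psi(\zeta)$ on $\bH^c$, with
$\zeta\in\frt$. By \eqref{square}, it is uniformly invertible on the orthogonal complement of
$\ker D_c$. On $\ker D_c$ it is $\mi\psi(\zeta)$, the Thom class.
\end{proof}

\chap{Fusion}
\section{The action of $R(G)$}
\sub{Definition.}
The form $\langle\bK,\bH\rangle=\sdim\Hom(\bK,\bH)$, the even dimension minus the odd one, is
unimodular on our representation groups. Indeed, the irreducibles with no odd self-intertwiner
give an orthonormal basis, up to sign. A class is thus specified by its pairings.

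Let $V$ be a finite-dimensional representation of $G$, on which loops act by evaluation at the
base-point.\footnote{Any other point, real or complex, gives the same result: the answer below
involves only the actions of the compact groups $\Gamma_c$ on $V$, and these are rigid.} Write
$\bH=\bR\otimes\bS$ and $\bK=\bP\otimes\bS$, and let $U=\bR'/\frn\bR'$, so that
$M(\bH)\cong U\otimes\bS_0$. The fusion product $\bH*V$ is the derived holomorphic induction of
$U\otimes V$. By this we mean the class with multiplicities
\begin{equation}\label{fusion}
\langle\bK,\bH*V\rangle=\sum\nolimits_q(-1)^q\sdim
H^q\big(\frn;\Hom(\bP',U\otimes V)\big)^\Omega .
\end{equation}

This is the action of \cite[\S16]{fht3}, written by Frobenius reciprocity. When $G_1$ is a torus,
$\frn=0$ and it is the tensor product with $V$. In the positive energy case, Segal's fusion is
induced from the completion of $\bR\otimes V$, and the completion of $\bR$ is itself induced from
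$U$, by the Borel--Weil theorem. The multiplicities in Segal's product are therefore the term $q=0$.
(The oscillators do not affect this, as the Fock space is free over its creation operators.) That
product is defined when the $\rho$-shifted highest weights of $V$ lie in the alcove, and the terms
with $q>0$ then vanish, by Teleman's theorem \cite{tel1,tel2}; see \cite{hk} for twisted algebras.
This vanishing, which is also quoted in \cite{fht3}, only reconciles the two definitions, and is
not used below.

\begin{proposition}\label{linear}
The cohomology in \eqref{fusion} is finite-dimensional, and $\Phi(\bH*V)=V\cdot\Phi(\bH)$.
\end{proposition}
\begin{proof}
Let $\Num(\bH)=\bigoplus_{e\in\Lambda}\ker D_e$, the module version of the Kac numerator. By Lemma
\ref{kernel} and equivariance, it is the $N\ltimes\cliff(\frt)$-module induced from the
$\Omega\ltimes\cliff(\frt)$-module $M(\bH)$, and $\ker D_e$ is its weight space $e$. Write
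$\langle\ ,\ \rangle_\Omega$ and $\langle\ ,\ \rangle_N$ for the graded dimensions of the intertwiners of
these two algebras. As all weight spaces are finite-dimensional, induction is adjoint to restriction
on both sides, and
\begin{equation}\label{frob}
\langle M(\bK),\Num(\bH)\otimes V\rangle_\Omega
=\langle\Num(\bK),\Num(\bH)\otimes V\rangle_N
=\langle\Num(\bK),M(\bH)\otimes V\rangle_\Omega .
\end{equation}
We show that the left side is $\langle\bK,\Phi^{-1}(V\cdot\Phi\bH)\rangle$, and the right side is
\eqref{fusion}.

\step{1} The class $V\cdot\Phi(\bH)$ is the family $D_a\otimes1$ on $\bH\otimes V$. Let $c$ be a regular
representative. The weight space $(\bH\otimes V)^c$ is a finite sum of spaces $\bH^e\otimes V_{e-c}$, where
$V_\nu$ is the $\nu$-weight space of $V$. On such a summand, the operator at $c+\zeta$ is
$D_e+\mi\psi(\zeta+c-e)$. By \eqref{square}, we may discard the complement of $\ker D_e$. Scaling all the
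vectors $c-e$ to zero is then a $\Gamma_c$-equivariant homotopy with compact support. So the
$c$-component of $\Psi(V\cdot\Phi\bH)$ is the Thom class of $(\Num(\bH)\otimes V)^c$. Theorem \ref{rep} now
identifies the left side of \eqref{frob}.

\step{2} Since $\bK'=\bP'\otimes\bigwedge\frn\otimes\bS_0$, the invariant cochains in \eqref{fusion} are
the $\Omega\ltimes\cliff(\frt)$-maps from $\bK'$ to $M(\bH)\otimes V$, with the sign $(-1)^q$ absorbed in the
grading. The complex splits into a sum, over the regular representatives $c$, of the complexes
\[
\Hom_{\Gamma_c\ltimes\cliff(\frt)}\big(\bK',M(\bH)^c\otimes V\big).
\]
Each of these is a product of finite-dimensional pieces, indexed by the eigenvalues of $\Delta_c$ on
$\bK'$. The differential is $d'+d''$, where $d''$ comes from the action of $\frn$ on $V$. The term $d'$
preserves the eigenvalue. The term $d''$ raises it, as the positive roots are positive at $c$.

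The affine Weyl group acts freely on the regular points of $E$, so the weight spaces of
$H_*(\frn;\bP')$ are finite-dimensional (\S\ref{affine}). As $M(\bH)^c\otimes V$ has finitely many weights,
$d'$ is exact on all pieces beyond some eigenvalue $\epsilon$. The product of those pieces is an acyclic
subcomplex for $d'+d''$, by successive approximation. The cohomology is therefore finite-dimensional, and
for large $\epsilon$ its Euler characteristic is the graded dimension of the remaining pieces.

Finally, the operators $D_e$ on the weight spaces $\bK^e$ assemble to an odd intertwiner of
$\Gamma_c\ltimes\cliff(\frt)$. It commutes with $\Delta_c$, by \eqref{square}, and is invertible on the
complement of $\Num(\bK)$. That complement thus contributes zero to the graded dimension. Summing over
$c$, we obtain the right side of \eqref{frob}.
\end{proof}

\noindent This completes the proof of Theorem \ref{main}.

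\end{document}
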